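# BOUND STATES OF A CLOSED UNIVERSE COUPLED TO A FULL QUANTUM FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Wheeler-DeWitt equation is studied for a $k>0$ Friedmann-Robertson-Walker metric coupled to all modes of a massive, conformally coupled scalar field, together with classical radiation and dust. The field mass may be as large as one percent of the Planck mass. No WKB or Born-Oppenheimer approximation is made. It is shown that the mode cutoff can be removed, and that the resulting equation has bound states, meaning solutions of finite expected four-volume, if and only if the renormalized cosmological constant satisfies $\Lambda\le0$. In that case there are infinitely many real, $SO(4)$-invariant bound states of finite energy and zero flux.

It is also shown that a boundary condition at the singularity restricts the radiation content of well-localized bound states to a countable set. The allowed values are not computed, and the set is not proved to be nonempty.

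## I. INTRODUCTION

Canonical quantization turns the Hamiltonian constraint of general relativity into the Wheeler-DeWitt equation [1]. Most of what is known about its solutions comes from mini-superspace models, which keep finitely many degrees of freedom.

Kung [2] considered a closed Friedmann-Robertson-Walker (FRW) universe with classical radiation and dust. He found a bound state problem for $\Lambda=0$, with real wave functions and a quantization condition on the matter content, and a non-bound problem for every $\Lambda>0$. In his model the matter is a prescribed potential for the scale factor.

Quantum matter has been included in two ways. The first keeps finitely many modes. Hawking and Page [3] found solutions damped at large volume, exactly for massless fields and asymptotically for a massive one. Gerhardt [4] gave rigorous spectral results for homogeneous fields. Marolf [5] argued for the quantum recollapse of Bianchi IX by a self-consistent WKB approximation.

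The second way keeps all modes and treats them perturbatively [6]. The massive conformal field on a closed FRW metric has been studied like this in Refs. [7-10]. Schander and Thiemann [11] developed an adiabatic expansion for the back-reaction and stressed that the Fock representation depends on the quantized scale factor. To our knowledge, the existence of exact bound states has not been decided for a non-separable Wheeler-DeWitt equation with infinitely many modes.

In this paper we decide it for the massive conformal field, which behaves as radiation in a small universe and as dust in a large one. Two difficulties are new. First, the field energy is unbounded and particles can be created, so there is no radius beyond which all states are classically forbidden. Second, the rate of change of the field energy is ultraviolet divergent even after the vacuum energy is subtracted.

We overcome both by correcting the energy with a term that depends on the particle number. This is similar in spirit to the dressing of Gross and Nelson [12]. We then use a monotone quantity of the type introduced by Kato and Morawetz [13], and the standard duality between a priori estimates and existence [14].

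Sec. II defines the model and states the results. Sec. III removes the cutoff. Secs. IV and V treat $\Lambda\le0$ and $\Lambda>0$. Sec. VI concerns the flux and the quantization condition, and Sec. VII discusses what remains open. The operator estimates are proved in the Appendix.

## II. PRELIMINARIES

Expand the conformally rescaled field, of mass $M$, in real harmonics on $S^3$, with amplitudes $q_j$. Mode $j$ has wave number $l_j\in\{1,2,\dots\}$, and the value $l$ occurs $l^2$ times. Rescale the scale factor by $(3\pi/2G)^{1/2}$, as in [2]. The action in conformal time is

$$I=\frac12\int d\eta\Big[-\dot a^2+a^2-\lambda a^4+\sum_j(\dot q_j^2-\omega_j^2q_j^2)\Big],\tag{2.1}$$

where

$$\omega_j^2=l_j^2+m^2a^2,\qquad m^2=\frac{2GM^2}{3\pi},\qquad \lambda=\frac{2G\Lambda}{9\pi}.$$

We assume throughout that

$$0<m\le 1/200,\tag{2.2}$$

which covers $0<M\le10^{-2}G^{-1/2}$.

We add classical radiation $r$ and dust $\gamma$. As usual, the zero-point sum $\sum\omega_j$ is replaced by its renormalized value [15],

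$$E_C(a)=2\int_{ma}^\infty \frac{x^2\sqrt{x^2-m^2a^2}}{e^{2\pi x}-1}\,dx ,$$

so $\Lambda$ is the renormalized cosmological constant. With ordering parameter $p$ and a cutoff $l_j\le K$, the Wheeler-DeWitt equation for $a^{p/2}\Psi$ is

$$\Big[\partial_a^2+\sum_{l_j\le K}\big(-\partial_{q_j}^2+\omega_j^2q_j^2-\omega_j\big)-V(a)\Big]a^{p/2}\Psi=0,\tag{2.3}$$

$$V=a^2-\lambda a^4-2\gamma a-r-E_C(a)+\frac{p(p-2)}{4a^2}.$$

Deleting the field gives the equation of [2].

We work on $a\ge a_*$, where $a_*=0$ if $p=0$ or $2$, and $a_*>0$ is arbitrary otherwise. We use only that $V$ is real and $C^1$ there, with

$$V=\kappa a^2-\lambda a^4+o(a^2),\qquad V'=2\kappa a-4\lambda a^3+o(a),\qquad\kappa>0.\tag{2.4}$$

A prime denotes $d/da$. The constant $\kappa$ allows for a finite renormalization of the curvature term.

Expand the wave function in the oscillator eigenfunctions at each $a$. The coefficients form a vector $\psi(a)$ in a fixed Fock space $\mathcal F$, with annihilation operators $b_j$, occupation numbers $n_j$ and total number $N$. The eigenfunctions depend on $a$ through a dilation, so $\partial_a$ becomes

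$$D=\partial_a+\Gamma,\qquad \Gamma=\sum_j g_j\,(b_j^2-b_j^{\dagger2}),\qquad g_j=\frac{\omega_j'}{4\omega_j}=\frac{m^2a}{4\omega_j^2}.$$

The operator $\Gamma$ is antisymmetric, and $\sum g_j^2<\infty$. The equation without cutoff is

$$L\psi\equiv D^2\psi+(h-V)\psi=0,\qquad h=2\sum_j\omega_jn_j.\tag{2.5}$$

A subscript $K$ restricts the sums to $l_j\le K$. Thus (2.3) reads $L_K\psi=0$.

Let $\mathcal S_K\subset\mathcal F$ consist of the Schwartz wave functions of the modes $l_j\le K$, with all other modes empty. Let $\mathcal T$ be the set of $C^2$ functions from $[a_*,\infty)$ into some $\mathcal S_K$. Let $\mathcal T_c$ be the subset with compact support in $(a_*,\infty)$. Put

$$\bar a=(a^2+m^{-2})^{1/2},\qquad Z=h+4m\bar a.$$

For a given $\psi$ we write $\langle O\rangle=\langle\psi,O\psi\rangle$ and

$$d=\|D\psi\|,\qquad z=\langle Z\rangle^{1/2},\qquad \|\psi\|_E^2=d^2+z^2.$$

A *solution* is a locally square-integrable $u$ with $\int\langle u,L\varphi\rangle\,da=0$ for all $\varphi\in\mathcal T_c$. It has *finite energy* if it is a locally uniform limit in $\|\cdot\|_E$ of functions $\psi_i\in\mathcal T$ with $L\psi_i\to0$ in $L^1_{\rm loc}$.

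Let $\mathcal B_\nu$ be the space of solutions with

$$\|u\|_\nu^2\equiv\int_{a_*}^\infty\bar a^{\,\nu}\|u(a)\|^2da<\infty .$$

We call the nonzero elements of $\mathcal B_4$ *bound states*. Since $\|u\|^2da$ measures conformal time, $\int a^4\|u\|^2da$ measures the expected four-volume. Some weight is needed, because already in the model of [2] the outgoing waves for $\Lambda>0$ are square-integrable at infinity.

**Theorem.** *Assume (2.2) and (2.4).*

**(A)** *Solutions of the cutoff equation with fixed Cauchy data in some $\mathcal S_{K_0}$ converge in $\|\cdot\|_E$, locally uniformly, as $K\to\infty$. For any data $\psi\in{\rm Dom}(h^{1/2})$, $D\psi\in\mathcal F$ at one value of $a$, Eq. (2.5) has a unique finite energy solution. Its flux ${\rm Im}\langle\psi,D\psi\rangle$ is conserved.*

**(B)** *If $\Lambda\le0$ and $4\le\nu\le(10m)^{-1}-1$, then $\mathcal B_\nu$ contains infinitely many linearly independent real, $SO(4)$-invariant solutions.*

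**(C)** *If $\Lambda>0$, then $\mathcal B_4=\{0\}$.*

**(D)** *Every element of $\mathcal B_{12}$ has finite energy and zero flux. If the other parameters are fixed, at most countably many values of $r$ admit a nonzero $u\in\mathcal B_{12}$ with $u(a_*)=0$.*

By (2.2), the value $\nu=12$ is always allowed in (B). For $p=2$, the condition $u(0)=0$ is the one from which [2] obtains its quantization. Below, $c$ denotes constants independent of $K$ and $\psi$.

## III. MODEL WITH $k>0$ AND ALL FIELD MODES

In this section we construct an energy that remains under control as $K\to\infty$. The obvious choice $d^2+\langle h-V\rangle$ fails. Its derivative contains

$$[\Gamma,h]=\sum_j\omega_j'(b_j^2+b_j^{\dagger2}),$$

which is not form-bounded by $h+1$, because $\sum\omega_j'^2/\omega_j$ diverges logarithmically.

Adding $-2{\rm Re}\langle\Gamma\psi,D\psi\rangle$ would cancel this term, but the addition is too large on states with many particles. We therefore use only part of $\Gamma$. Define

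$$y=m^2\bar a^3,\qquad y_j=m\bar a^2\omega_j\ge y,\qquad \chi_j(N)=\frac{y_j}{y_j+N},\qquad \zeta(N)=\frac{N}{N+y},$$

$$\tilde\Gamma=\sum_jg_j\big(\chi_j(N)\,b_j^2-b_j^{\dagger2}\chi_j(N)\big),\qquad R=\Gamma-\tilde\Gamma.\tag{3.1}$$

Both $\tilde\Gamma$ and $R$ are antisymmetric. The Appendix proves the following bounds, for all $a$, with or without a cutoff:

$$\|\tilde\Gamma\psi\|\le\tfrac14\sqrt m\,z,\qquad \bar a\,\|[D,\tilde\Gamma]\psi\|\le4\sqrt m\,z,\qquad \bar a\,\|[D,\zeta]\|\le2,\tag{3.2}$$

$$0\le\bar ah'\le h,\qquad \bar a\,\big|\langle[R,h]\rangle\big|\le\langle(\zeta+\sqrt m)h\rangle .\tag{3.3}$$

The first inequality in (3.3) expresses that the particles have non-negative pressure. The second limits the effect of pair creation.

For $\psi\in\mathcal T$, let $f=L\psi$ and

$$E=d^2+\langle h-V\rangle-2{\rm Re}\langle\tilde\Gamma\psi,D\psi\rangle.\tag{3.4}$$

Since $\Gamma$ is antisymmetric, $D$ obeys the product rule in inner products. Hence

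$$(d^2+\langle h-V\rangle)'=\langle h'-V'\rangle-2{\rm Re}\langle h\psi,\Gamma\psi\rangle+2{\rm Re}\langle f,D\psi\rangle,$$

$${\rm Re}\langle\tilde\Gamma\psi,D\psi\rangle'={\rm Re}\langle[D,\tilde\Gamma]\psi,D\psi\rangle+{\rm Re}\langle\tilde\Gamma\psi,f-h\psi\rangle .$$

Together these give

$$E'=\langle h'+[R,h]-V'\rangle-2{\rm Re}\langle[D,\tilde\Gamma]\psi,D\psi\rangle+2{\rm Re}\langle f,D\psi-\tilde\Gamma\psi\rangle.\tag{3.5}$$

By (3.2), the quantity $\tilde E=E+(V+4m\bar a)\|\psi\|^2$ is comparable to $\|\psi\|_E^2$. On a bounded interval $I$, (3.2)-(3.5) give $|\tilde E'|\le c(\tilde E+\tilde E^{1/2}\|f\|)$. By Gronwall's inequality,

$$\sup_I\|\psi\|_E\le c\Big(\|\psi\|_E(a_1)+\int_I\|L\psi\|\,da\Big),\qquad a_1\in I.\tag{3.6}$$

The same holds for $L_K$, with $D_K$ in the norm.

We now remove the cutoff. Eq. (2.3) is a linear wave equation in finitely many variables with a potential quadratic in $q$. It has global solutions, and Schwartz data and sources give Schwartz solutions. The latter follows from the usual energy estimate, because commuting with $q_j$ and $\partial_{q_j}$ does not raise the degree of a polynomial in these operators.

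On functions with values in $\mathcal S_K$, the operator $\Gamma_>=\Gamma-\Gamma_K$ acts on empty modes, and

$$L-L_K=2\Gamma_>D_K+\Gamma_>'+\Gamma_>^2.$$

The sums $\sum g_j^2$ and $\sum g_j'^2$ converge locally uniformly. Therefore

$$\|(D-D_K)\psi\|+\|(L-L_K)\psi\|\le\delta_K\,(\|D_K\psi\|+\|\psi\|),\tag{3.7}$$

where $\delta_K\to0$ locally uniformly.

Let $\psi_K$ solve $L_K\psi_K=f$, with fixed data and source in $\mathcal S_{K_0}$. The cutoff form of (3.6) bounds $\psi_K$ uniformly in $K$, so $L\psi_K\to f$ by (3.7). Applying (3.6) to $\psi_K-\psi_{K'}$ shows that the sequence converges in energy.

The same estimate gives uniqueness and, by density, extends the construction to all finite energy data. Finally, Green's identity

$$\big(\langle\varphi,D\psi\rangle-\langle D\varphi,\psi\rangle\big)'=\langle\varphi,L\psi\rangle-\langle L\varphi,\psi\rangle\tag{3.8}$$

holds on $\mathcal T$ and passes to the limit. This proves (A).

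## IV. MODEL WITH $k>0$ AND $\Lambda\le0$

In this section we prove (B). We first find a quantity that cannot increase as the universe expands.

Put $s=\nu+1$, so that $s\ge5$ and $sm\le1/10$. For $\psi\in\mathcal T$, define

$$\sigma=\tfrac32+\zeta(N),\qquad J={\rm Re}\langle(\sigma-s)\psi,D\psi\rangle,\qquad Q=a^{-s}\Big(E+\frac Ja\Big).\tag{4.1}$$

Since $\sigma$ commutes with $h$,

$$J'=\langle D\psi,(\sigma-s)D\psi\rangle-\langle(\sigma-s)(h-V)\rangle+{\rm Re}\langle[D,\zeta]\psi,D\psi\rangle+{\rm Re}\langle(\sigma-s)\psi,f\rangle .$$

Now $a^{s+1}Q'=aE'-sE+J'-(s+1)J/a$. Insert (3.2)-(3.5), using $a\le\bar a$ and $\sigma\le5/2$. The terms $\langle\zeta h\rangle$ cancel, which is the reason for the choice of $\sigma$. For $a\ge1$ we obtain

$$\begin{aligned}a^{s+1}Q'\le{}&-(2s-\tfrac52)d^2-(\tfrac12-\sqrt m)\langle h\rangle+\langle\sigma V-aV'\rangle\\&+(8+\tfrac s2)\sqrt m\,zd+\frac ca\|\psi\|d+ca\|f\|(d+z).\end{aligned}\tag{4.2}$$

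Consider the potential term as $a\to\infty$. If $\lambda=0$, then

$$\sigma V-aV'=\kappa a^2(\zeta-\tfrac12)+o(a^2).$$

Since $h\ge2m\bar aN$, we have $a^2\zeta\le a^2h/(2m^3\bar a^4)=o(1)h$. If $\lambda<0$, then $\sigma V-aV'\le(-\tfrac32+o(1))|\lambda|a^4$. In both cases

$$\sigma V-aV'\le-\tfrac12\kappa a^2+o(1)(h+a^2).$$

For the mixed term,

$$(8+\tfrac s2)\sqrt m\,zd\le3s\sqrt m\,zd\le sd^2+\tfrac94sm\,z^2,$$

and $z^2=\langle h\rangle+o(a^2)\|\psi\|^2$. Also $\tfrac12-\sqrt m-\tfrac94sm>\tfrac15$. So there is an $a_0$ such that, for $a\ge a_0$,

$$a^{s+1}Q'\le-2d^2-\tfrac16\langle h\rangle-\tfrac13\kappa a^2\|\psi\|^2+ca\|f\|(d+z).$$

Completing the square gives

$$Q'\le c\,a^{-\nu}\|L\psi\|^2\qquad(a\ge a_0).\tag{4.3}$$

In particular, if $\varphi\in\mathcal T_c$ and $a_1\ge a_0$, integration to infinity gives

$$Q[\varphi](a_1)\ge-c\int_{a_1}^\infty a^{-\nu}\|L\varphi\|^2da.\tag{4.4}$$

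We now construct the bound states. Let $W$ be the span of the Fock states with $0,1,\dots,n-1$ quanta in the homogeneous mode $l=1$ and none elsewhere. These states are real and $SO(4)$-invariant.

For $\xi\in W$, put $\psi_\xi=\theta(a)\xi$, where the real smooth function $\theta$ vanishes near $a_*$ and equals 1 near $a_1$. At $a_1$ we have $D\psi_\xi=\Gamma\xi$. By (A.3) below, $\|\Gamma\xi\|=O(a_1^{1/2})\|\xi\|$. Also $\langle\xi,Z\xi\rangle=O(a_1)\|\xi\|^2$. Hence

$$a_1^sQ[\psi_\xi](a_1)=\big(-V(a_1)+O(a_1)\big)\|\xi\|^2.$$

Fix $a_1\ge a_0$ so large that this is negative for all nonzero $\xi\in W$.

Let $f_\xi$ equal $L\psi_\xi$ for $a<a_1$ and vanish for $a>a_1$. Let $\mathcal R$ be the closure of $L\mathcal T_c$ in $L^2(\bar a^{-\nu}da;\mathcal F)$. We claim that $f_\xi\notin\mathcal R$ for $\xi\ne0$.

Suppose instead that $L\varphi_i\to f_\xi$ with $\varphi_i\in\mathcal T_c$. The difference $\varphi_i-\psi_\xi$ has zero data at $a_*$, so by (3.6) it tends to zero in energy at $a_1$. The form $Q$ is continuous in that norm. Therefore

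$$Q[\varphi_i](a_1)\to Q[\psi_\xi](a_1)<0.$$

But the right side of (4.4) tends to zero, since $f_\xi$ vanishes beyond $a_1$. This contradiction proves the claim.

Let $\xi_1,\dots,\xi_n$ be the Fock basis of $W$. The $f_{\xi_i}$ are independent modulo $\mathcal R$. By duality there are $u_1,\dots,u_n\in L^2(\bar a^{\,\nu}da;\mathcal F)$ that annihilate $\mathcal R$ and satisfy

$$\int\langle u_i,f_{\xi_j}\rangle\,da=\delta_{ij}.\tag{4.5}$$

Annihilating $\mathcal R$ means that $u_i\in\mathcal B_\nu$.

The operator $L$ commutes with complex conjugation and with $SO(4)$, and the $f_{\xi_j}$ are real and invariant. We may therefore take real parts and average over $SO(4)$ without changing (4.5). Since $n$ was arbitrary, (B) follows.

## V. MODEL WITH $k>0$ AND $\Lambda>0$

In this section we prove (C). For $\lambda>0$, set

$$E_0=d^2+z^2+\lambda a^4\|\psi\|^2.$$

By (2.4) and (3.2), $0.9E_0\le E\le1.1E_0$ for large $a$. Apart from the source term, (3.2), (3.3) and (3.5) place $aE'$ between $-(1+5\sqrt m)E_0$ and $(4+o(1))E_0$. Thus, for large $a$,

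$$-2E-ca\|f\|E^{1/2}\le aE'\le5E+ca\|f\|E^{1/2},\tag{5.1}$$

with or without a cutoff.

Let $u\in\mathcal B_4$ and $f\in\mathcal T_c$. Solve $L_K\psi_K=f$ with $\psi_K=0$ near $a_*$. By (3.6) and (5.1),

$$\|D_K\psi_K\|+\|\psi_K\|\le c\,\bar a^{5/2},$$

where $c$ depends on $f$ but not on $K$.

Choose a smooth $\theta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and put $\theta_b(a)=\theta(a/b)$. Then $\theta_b\psi_K\in\mathcal T_c$, so

$$0=\int\big\langle u,\ \theta_bL\psi_K+2\theta_b'D\psi_K+\theta_b''\psi_K\big\rangle\,da .$$

Take $b$ beyond the support of $f$, and let $K\to\infty$ using (3.7). This gives

$$\Big|\int\langle u,f\rangle\,da\Big|\le c\,b^{3/2}\int_b^{2b}\|u\|\,da\le c\Big(\int_b^{2b}a^4\|u\|^2da\Big)^{1/2}.$$

The right side tends to zero as $b\to\infty$. Since $f$ was arbitrary, $u=0$. This proves (C), however small the positive cosmological constant.

## VI. FLUX AND THE QUANTIZATION CONDITION

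The solutions of Sec. IV were obtained only as square-integrable functions. We now use Sec. V to show that they have finite energy when $\nu\ge12$.

Let $L_+$ be the operator (2.5) with the comparison potential $V_+=a^2-a^4$. For $f\in\mathcal T_c$, solve $L_{+,K}\psi=f$ with $\psi=0$ at large $a$. The lower bound in (5.1) says that $(aE^{1/2})'\ge-ca\|f\|$. Integrating it, using (3.6), and letting $K\to\infty$, we obtain a solution of $L_+v=f$ with

$$\|v\|_E+a^2\|v\|\le\frac c{\bar a}\int_{a_*}^\infty\bar a\,\|f\|\,da .\tag{6.1}$$

By density, this construction extends to every $f$ for which the integral is finite.

If $u\in\mathcal B_{12}$, then $L_+u=f$ weakly, with $f=(V-V_+)u$. By the Cauchy-Schwarz inequality,

$$\int\bar a\,\|f\|\,da\le c\int\bar a^5\|u\|\,da\le c\|u\|_{12}.$$

Let $v$ be the corresponding solution in (6.1). Then $u-v$ solves the homogeneous equation for $L_+$, and $\|u-v\|_4<\infty$. By (C), $u=v$.

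By construction, $v$ is a limit in energy of $\psi_i\in\mathcal T$ with $L_+\psi_i\to f$ in $L^1_{\rm loc}$. Hence $L\psi_i\to0$, so $u$ has finite energy, and

$$\|u\|_E(a)\le c\,\|u\|_{12}/\bar a.\tag{6.2}$$

Its flux is constant and tends to zero at infinity, so it vanishes.

Now impose $u(a_*)=0$ and vary $r$. Let $u$ and $\tilde u$ be two such states, belonging to $r$ and $\tilde r$. Integrating (3.8) and using (6.2) gives

$$(r-\tilde r)\int\langle u,\tilde u\rangle\,da=0.\tag{6.3}$$

States with different radiation content are therefore orthogonal. Since $L^2(da;\mathcal F)$ is separable, only countably many $r$ can occur. This proves (D).

A stronger discreteness statement also holds. *For each $X$, any orthonormal family of such states with $|r|\le X$ and $\|u\|_{12}\le X$ is finite.*

To see this, note that the constant in (6.2) is uniform for $|r|\le X$. Let $P$ be the projection onto the Fock states with $h(0)\le H$. It has finite rank. Since $h(a)\ge h(0)$, we have $\|(1-P)u\|^2\le c/H$. Both $Pu$ and $(Pu)'=PDu-P\Gamma u$ are bounded on bounded intervals, and the bound on $\|u\|_{12}$ makes the tails uniformly small. By the Arzelà-Ascoli theorem, the family is precompact in $L^2$. A precompact orthonormal family is finite.

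## VII. DISCUSSION

The matter field has been treated exactly, but the metric remains FRW. We impose the integrated Hamiltonian constraint and, in (B), invariance under $SO(4)$. Gravitational perturbations are not included. Conformal coupling is used in an essential way, since it makes $\sum g_j^2$ finite. The mass bound (2.2) has not been optimized.

In two respects we obtain less than the solvable model of [2] provides. First, the decay proved here is a power law, with moments up to order about $1/(10m)$, whereas the wave functions of [2] have Gaussian tails. Second, (D) is a necessary restriction only. The states in (B) exist for every $r$ and $\gamma$ because no condition is imposed on them at $a_*$. We have not shown that any of them satisfies $u(a_*)=0$ when $m>0$. Particle creation near $a=0$ may turn the levels of [2] into resonances, and deciding this remains open.

## VIII. CONCLUSION

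The distinction between bound and non-bound closed universes persists when the matter includes a renormalized massive quantum field with all of its modes and its full back-reaction on the scale factor. For masses up to one percent of the Planck mass, the Wheeler-DeWitt equation has a well-posed ultraviolet limit, and it has bound states exactly when $\Lambda\le0$. Infinitely many of them are real, $SO(4)$-invariant and of finite energy. A vanishing condition at the singularity allows well-localized states for at most countably many amounts of radiation.

## APPENDIX

We prove (3.2) and (3.3). Only upper bounds on the coefficients are used, so the proofs also apply with a cutoff.

**Pair operators.** For real coefficients $c_j(n)$, let $T_c=\sum_jb_j^{\dagger2}c_j(N)$. Let $\|T_c\|_n$ be its norm from the $n$-particle space $\mathcal F_n$ to $\mathcal F_{n+2}$.

Take $v\in\mathcal F_{n+2}$ and an occupation vector $\mathbf n$ of total number $n$. By the Cauchy-Schwarz inequality,

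$$|(T_c^\dagger v)(\mathbf n)|^2\le\Big(\sum_jc_j^2(n_j+1)\Big)\sum_j(n_j+2)\,|v(\mathbf n+2\mathbf e_j)|^2 .$$

Summing over $\mathbf n$ gives

$$\|T_c\|_n^2\le(n+2)\Big(n\sup_jc_j(n)^2+\sum_jc_j(n)^2\Big).\tag{A.1}$$

**Coefficients.** We have

$$\omega_j\ge m\bar a,\qquad 0\le\omega_j'\le m,\qquad \omega_j'/\omega_j\le1/\bar a .$$

These give $0\le\bar ah'\le h$ and $h\ge2m\bar aN$. On $\mathcal F_n$ it follows that $Z\ge Z_n\equiv2m\bar a(n+2)$. Also $y\ge1/m\ge200$, and both $y'/y$ and $y_j'/y_j$ lie in $[0,3/\bar a]$.

Put $\bar g_j=m^2\bar a/(4\omega_j^2)$. Using $\omega_j^2\ge(l_j^2+m^2\bar a^2)/2$ for the sum,

$$g_j\le\bar g_j\le\frac1{4\bar a},\qquad|g_j'|\le\frac{\bar g_j}{\bar a},\qquad\sum_j\bar g_j^2\le\frac{m^4\bar a^2}{16}\sum_{l\ge1}\frac2{l^2+m^2\bar a^2}\le\frac{\pi m^3\bar a}{16}.\tag{A.2}$$

Since $\Gamma=T_g^\dagger-T_g$, its size follows from (A.1):

$$\|T_g\|_n^2\le\frac{(n+2)(n+\pi my)}{16\bar a^2},\qquad\text{so}\qquad\|T_g\|_{n'}\le\frac{n+y}{4\bar a}\quad\text{for }n'\le n+2.\tag{A.3}$$

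**The bound on $\tilde\Gamma$.** We have $\tilde\Gamma=T_c^\dagger-T_c$ with $c_j=g_j\chi_j$. Put $\bar c_j=\bar g_j\chi_j$. Since $n\chi_j^2\le y_j/4$ and $y_j\bar g_j^2\le m^2\bar a/16$, (A.1) gives

$$\|T_{\bar c}\|_n^2\le(n+2)\frac{m^2\bar a}{16}\Big(\frac14+\pi m\Big)\le\frac{mZ_n}{64}.\tag{A.4}$$

The same bound holds for any coefficients dominated by $\bar c_j$. This proves $\|\tilde\Gamma\psi\|\le\frac14\sqrt m\,z$.

Next, $|\chi_j'|\le3\chi_j/\bar a$, so $|c_j'|\le4\bar c_j/\bar a$. Therefore

$$\bar a\,\|\tilde\Gamma'\psi\|\le\sqrt m\,z.\tag{A.5}$$

**The commutator $[\Gamma,\tilde\Gamma]$.** Fix $v\in\mathcal F_n$, and freeze the coefficients at this $n$:

$$\tilde\Gamma_n=\sum_jc_j(n)(b_j^2-b_j^{\dagger2}).$$

This operator commutes with $\Gamma$. With $\Delta=\tilde\Gamma-\tilde\Gamma_n$, we therefore have

$$[\Gamma,\tilde\Gamma]v=\Gamma\Delta v-\Delta\Gamma v.$$

On $\mathcal F_{n-2}\oplus\mathcal F_n\oplus\mathcal F_{n+2}$, the operator $\Delta$ involves the coefficients $c_j(n')-c_j(n)$ with $n-4\le n'\le n+2$. They satisfy

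$$|c_j(n')-c_j(n)|=g_j\chi_j(n')\frac{|n'-n|}{y_j+n}\le\frac{4\bar c_j(n')}{n+y}.$$

By (A.4) and $Z_{n+2}\le2Z_n$, the norm of $\Delta$ on that space is at most $(2mZ_n)^{1/2}/(n+y)$. By (A.3), the norm of $\Gamma$ there is at most $(n+y)/(2\bar a)$. Hence

$$\bar a\,\|[\Gamma,\tilde\Gamma]v\|\le(2mZ_n)^{1/2}\|v\|.$$

The commutator changes $N$ by $0$ or $\pm4$, so summing over $n$ costs at most a factor $\sqrt3$. Together with (A.5),

$$\bar a\,\|[D,\tilde\Gamma]\psi\|\le(1+\sqrt6)\sqrt m\,z\le4\sqrt m\,z.$$

**The commutator $[D,\zeta]$.** We have $|\zeta'|\le3/(4\bar a)$ and $|\zeta(n+2)-\zeta(n)|\le2/(n+y)$. By (A.3), $\|[\Gamma,\zeta]\|\le1/\bar a$. This completes (3.2).

**The commutator $[R,h]$.** Since $[b_j^2,h]=4\omega_jb_j^2$,

$$[R,h]=T_\rho+T_\rho^\dagger,\qquad\rho_j=\omega_j'(1-\chi_j).$$

Here $\rho_j\le m\zeta(n)$. Using $\omega_j\ge l_j$,

$$\sum_j\rho_j^2\le m^4\bar a^2\int_0^\infty\Big(\frac n{n+m\bar a^2x}\Big)^2dx=m^3n .$$

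Thus (A.1) gives $\|T_\rho\|_n\le m\sqrt{n(n+2)}\,(\zeta(n)+\sqrt m)$. Let $\psi_n$ be the component of $\psi$ in $\mathcal F_n$. Since $\zeta$ is increasing in $n$,

$$\big|\langle[R,h]\rangle\big|\le m\sum_n(\zeta(n)+\sqrt m)\big(n\|\psi_n\|^2+(n+2)\|\psi_{n+2}\|^2\big)\le2m\langle(\zeta+\sqrt m)N\rangle .$$

Multiplying by $\bar a$ and using $2m\bar aN\le h$ completes (3.3).
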